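\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{stassumption}[assumption]{Standing Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\bld}[1]{\boldsymbol{#1}}
\newcommand{\bx}{\bld x}
\newcommand{\by}{\bld y}
\newcommand{\bz}{\bld z}
\newcommand{\bw}{\bld w}
\newcommand{\ua}{\underline a}
\newcommand{\eps}{\varepsilon}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\prox}{\mathrm{prox}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\col}{\mathrm{col}}

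\title{\bf Asynchronous nonexpansive dynamics in multi-agent network games:\\ convergence and optimal rate under arbitrary bounded delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider agents that respond to each other at uncoordinated times and on the basis of outdated information. We prove that damped response dynamics converge, whenever an equilibrium exists, for every response map that is nonexpansive in a block-maximum norm. Delays and idle periods may have any finite bound, and the damping need not be adapted to it. For scalar agents, and more generally for polyhedral norms, the fixed-point residual of the last iterate is $O(1/k)$ uniformly over all maps and schedules, and $o(1/k)$ along each trajectory. We obtain the same rate for the proximal dynamics of network games with vector strategies, arbitrary convex costs and a strongly connected digraph. The order $1/k$ is optimal, and the constant must be at least exponential in the number of agents. Finally, we show that the proximal dynamics need no modification to converge over finitely many jointly connected networks with a persistent equilibrium.
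\end{abstract}

\section{Introduction}

\subsection{Motivation: Equilibrium seeking without a common clock}
In a social, economic or computing network, each agent revises its decision when it has the opportunity, using the last values received from its neighbors. The agents do not usually know how old these values are. A convergence theorem that tunes a step size to the worst delay can guide the design of an algorithm, but it does not tell us whether such agents settle by themselves.

The answer is classical when the response map is a contraction in a maximum norm. Many models miss this condition by the smallest possible margin. If the agents take weighted averages, project them onto constraint sets, or apply an undiscounted Bellman operator, then the Lipschitz constant is typically exactly one. For synchronous agents, any amount of damping then restores convergence. We ask whether the same is true for asynchronous agents, and how fast they converge.

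\subsection{Literature overview: Asynchronous iterations and multi-agent network games}
Proximal dynamics in network games were analyzed in \cite{grammatico} for doubly stochastic weights. Cenedese, Belgioioso, Kawano, Grammatico and Cao \cite{source}, whose work is our starting point, treated row stochastic weights. They proved almost sure convergence under random activations if the delay is below an explicit threshold, or if the updates are scaled down according to the delay. Their simulations suggested that large delays do not cause instability. For switching networks they modified the dynamics by means of Perron--Frobenius eigenvectors, and they left jointly connected networks as a question. Their asynchronous analysis rests on the Hilbert space theory of \cite{arock}, where the step size depends on the delays; see also \cite{hannah}.

Delay-independent results go back to \cite{chazan}. For contractions and pseudo-contractions in block-maximum norms, convergence and rates are well understood \cite{BT,feyz}, and they have been applied to games in \cite{scutari}. The closest result for nonexpansive maps is due to Tseng, Bertsekas and Tsitsiklis \cite{TBT}, \cite[Sec.~7.2]{BT}. It concerns scalar agents and needs nonexpansiveness only relative to the fixed points. In exchange, the fixed-point set must be convex, and at every other point some coordinate that is farthest from a nearest fixed point must move. More recently, Wu, Liu, Magn\'usson and Johansson \cite{wu} proved delay-independent convergence of proximal decentralized gradient descent on undirected graphs, with a rate in the strongly convex case. Agents whose maps have a common fixed point are studied over switching graphs in \cite{fullmer,pcc}.

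For the synchronous damped iteration, Ishikawa's theorem \cite{ishikawa} gives convergence in every finite-dimensional normed space as soon as a fixed point exists. The residual is $O(1/\sqrt k)$ independently of the dimension \cite{BB,CSV}, and this bound is sharp \cite{bravo}. We know of no asynchronous counterpart of Ishikawa's theorem with delay-independent damping, and of no corresponding rate for general maximum-norm nonexpansive maps.

\subsection{Contribution of the paper}
\begin{itemize}
\item We prove the asynchronous counterpart of Ishikawa's theorem (Theorem~\ref{th:conv}). The agents may use arbitrary norms. No condition is placed on the network or on the shape of the equilibrium set, and no potential function is needed.
\item We prove a last-iterate residual bound of the optimal order $1/k$ under adversarial bounded delays. It holds for all nonexpansive maps if the norms are polyhedral (Theorem~\ref{th:rate}), and for the proximal dynamics of \cite{source} in every dimension (Theorem~\ref{th:prox}).
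\item We show that no dimension-free rate survives asynchrony. On a ring, two idle agents at a time can postpone convergence for an exponentially long time (Proposition~\ref{prop:ring}).
\item We remove the delay threshold of \cite{source} (Corollary~\ref{cor:random}). For finitely many networks, we also remove the modification of the time-varying dynamics and allow joint connectivity (Theorem~\ref{th:tv}).
\end{itemize}

The proofs adapt several known ideas. Comparing the iterates at two different times is the starting point of \cite{BB,CSV}. Diametral points of minimal invariant sets are a classical tool of fixed-point theory \cite{kirk}. Deriving a uniform estimate from a Liouville theorem by rescaling is standard for differential equations, see e.g.\ \cite{PQS}, and our pigeonhole argument on directions is in the spirit of the theory of self-contracted curves \cite{ST}. Lemma~\ref{lem:spread} and Theorem~\ref{th:tv} follow the usual propagation argument for averaging inequalities \cite{BT,pcc}.

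\section{Notation}

\subsection{Basic notation}
We write $\bN=\{0,1,\dots\}$, $\ca N=\{1,\dots,N\}$ and $(u)_+=\max\{u,0\}$. An interval of time instants consists of integers only. Each space $\bR^{n_i}$, $i\in\ca N$, carries a norm $\|\cdot\|_i$. Bold letters denote stacked vectors $\bx=\col(x_1,\dots,x_N)$, which we measure in the block-maximum norm
\[
\|\bx\|:=\max_{i\in\ca N}\|x_i\|_i .
\]
Positive weights can be absorbed into the norms $\|\cdot\|_i$. The Euclidean norm is $|\cdot|$. A norm is \emph{polyhedral} if it is the maximum of finitely many linear functionals; this is automatic in dimension one.

\subsection{Operator-theoretic notation}
A map $T$ is \emph{nonexpansive} if it is $1$-Lipschitz, and $\fix(T)$ is its set of fixed points. For a proper, lower semi-continuous, convex function $f$, the point $\prox_f(u)$ is the minimizer of $f+\frac12|\cdot-u|^2$. We use two standard facts \cite{BC}: $u-\prox_f(u)$ is a subgradient of $f$ at $\prox_f(u)$, and both $\prox_f$ and $2\prox_f-\mathrm{Id}$ are nonexpansive in the Euclidean norm.

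\section{Mathematical setup and problem formulation}\label{sec:setup}
Agent $i\in\ca N$ chooses a strategy in a set $\Omega_i\subseteq\bR^{n_i}$. Its response to a profile $\bx\in\bld\Omega:=\prod_i\Omega_i$ is $T_i(\bx)\in\Omega_i$.

\begin{stassumption}[Nonexpansive responses]\label{sa:T}
The sets $\Omega_i$ are non-empty, closed and convex, and $T:=\col(T_1,\dots,T_N)$ satisfies $\|T(\bx)-T(\by)\|\le\|\bx-\by\|$ for all $\bx,\by\in\bld\Omega$.
\end{stassumption}

At time $k\in\bN$, the agents in a set $\ca U(k)\subseteq\ca N$ are \emph{active}. Agent $i$ sees the profile $\hat\bx^i(k):=\col\big((x_j(\tau_{i,j}(k)))_{j\in\ca N}\big)$, where $\tau_{i,j}(k)$ is the date of its information on agent $j$. The dynamics are
\begin{equation}\label{eq:dyn}
x_i(k+1)=\begin{cases}(1-\gamma_i)\,x_i(k)+\gamma_i\,T_i(\hat\bx^i(k)),& i\in\ca U(k),\\ x_i(k),&\text{otherwise},\end{cases}
\end{equation}
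with $\bx(k)=\bx(0)\in\bld\Omega$ for $k<0$. The active sets and the dates form the \emph{schedule}, which may be chosen by an adversary.

\begin{stassumption}[Damping and bounded delays]\label{sa:delay}
There are $\gamma\in(0,\frac12]$ and an integer $B\ge1$ such that $\gamma\le\gamma_i\le1-\gamma$ and $k-B\le\tau_{i,j}(k)\le k$ for all $i,j,k$.
\end{stassumption}

No relation between $\gamma$ and $B$ is imposed. We call an interval $[\alpha,\beta]\subset\bN$ \emph{regular} if each agent is active at least once in any $B$ consecutive instants of $[\alpha,\beta-1]$. Our rates use the classical model of \cite{BT}.

\begin{assumption}[Partial asynchrony]\label{as:PA}
Every interval of $\bN$ is regular.
\end{assumption}

The following models are instances of \eqref{eq:dyn}.

\begin{enumerate}
\item \emph{Proximal dynamics in network games} \cite{grammatico,source}. Let $f_i:\bR^n\to\bR\cup\{+\infty\}$ be proper, lower semi-continuous and convex, with the local constraints included in $f_i$. Let $A=[a_{i,j}]$ satisfy $a_{i,i}>0$ and $\sum_j|a_{i,j}|\le1$, and put $P_i(\bx):=\prox_{f_i}(\sum_ja_{i,j}x_j)$. An active agent knows its own strategy and applies
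\begin{equation}\label{eq:proxdyn}
x_i(k+1)=P_i(\hat\bx^i(k)),\qquad \tau_{i,i}(k)=k .
\end{equation}
This is \eqref{eq:dyn} with Euclidean norms, $\Omega_i=\bR^n$, and
\begin{equation}\label{eq:split}
\gamma_i=1-\frac{a_{i,i}}2,\qquad T_i(\bx)=\frac{\sum_{j\ne i}a_{i,j}x_j+(2\prox_{f_i}-\mathrm{Id})\big(\sum_ja_{i,j}x_j\big)}{2-a_{i,i}} .
\end{equation}
The numerator has Lipschitz constant at most $(1-a_{i,i})+1$, so $T$ is nonexpansive. Thus the self-loops already supply the damping. Since $P_i(\bx)-x_i=\gamma_i(T_i(\bx)-x_i)$, the maps $T$ and $P:=\col(P_1,\dots,P_N)$ have the same fixed points. These are the \emph{network equilibria} (NWE). By Brouwer's theorem, one exists if the domains of the $f_i$ are bounded, as in \cite{source}.

\item \emph{Weakly diagonally dominant games.} Suppose that the best responses satisfy $|T_i(\bx)-T_i(\by)|\le\sum_j\Gamma_{i,j}|x_j-y_j|$ with $\Gamma\ge0$. If $\Gamma w\le w$ for a positive vector $w$, then Standing Assumption~\ref{sa:T} holds with $\|\cdot\|_i=|\cdot|/w_i$. For irreducible $\Gamma$, this means that its spectral radius is at most one. The contraction theory requires a strict inequality \cite{scutari}.

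\item \emph{Undiscounted value iteration.} For finite action sets and substochastic transition probabilities, the operator $T_i(\bx)=\max_u\min_v\{c_i(u,v)+\sum_jp_{i,j}(u,v)x_j\}$ is nonexpansive in the maximum norm of $\bR^N$.
\end{enumerate}

\begin{definition}[Equilibrium and residual]
An \emph{equilibrium} is a point of $\fix(T)$. The \emph{residual} of $\bx$ is $\|\bx-T(\bx)\|$.
\end{definition}

For a trajectory of \eqref{eq:dyn}, we denote its speed, its oscillation and its initial distance from the equilibria by
\[
\sigma(k):=\|\bx(k)-\bx(k-1)\|,\qquad \omega[\alpha,\beta]:=\max_{s,t\in[\alpha,\beta]}\|\bx(t)-\bx(s)\|,\qquad R:=\inf_{\bz\in\fix(T)}\|\bx(0)-\bz\| .
\]
We also set $K:=2B$.

\section{Asynchronous nonexpansive dynamics}

\subsection{Convergence}
A synchronous trajectory shifted in time is again a trajectory of the same nonexpansive iteration. Hence $\|\bx(k+h)-\bx(k)\|$ is nonincreasing in $k$, and so is the residual. Asynchrony destroys these properties. The following weaker one, in which the two instants move back at different speeds, is the basis of our analysis.

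\begin{lemma}[Backward comparison]\label{lem:back}
Let $[\alpha,\beta]$ be regular and $s,t\in[\alpha+K,\beta]$. Then
\begin{equation}\label{eq:back}
\|\bx(t)-\bx(s)\|\le\|\bx(t')-\bx(s')\|\quad\text{for some } s'\in[s-K,s-1],\ t'\in[t-K,t-1].
\end{equation}
\end{lemma}
\begin{proof} See Appendix~\ref{app:basic}. \end{proof}

\begin{theorem}[Convergence under arbitrary bounded delays]\label{th:conv}
Suppose that the schedule has arbitrarily long regular intervals.
\begin{enumerate}[(i)]
\item If $\fix(T)\neq\varnothing$, then every trajectory of \eqref{eq:dyn} converges to an equilibrium. Otherwise, every trajectory is unbounded.
\item For each $\eps>0$ there is $k_\eps$, depending only on $\eps$, $B$, $\gamma$ and the norms, with the following property. If Assumption~\ref{as:PA} holds and $\fix(T)\ne\varnothing$, then $\|\bx(k)-T(\bx(k))\|\le\eps R$ for all $k\ge k_\eps$.
\end{enumerate}
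\end{theorem}
\begin{proof} See Appendix~\ref{app:conv}. \end{proof}

\begin{remark}
The equilibrium set need not be convex, as $T(x_1,x_2)=(x_1,|x_1|)$ shows. So even for scalar agents, Theorem~\ref{th:conv} covers maps that are excluded in \cite{TBT}.
\end{remark}

\subsection{Convergence rate}
Our second main result bounds the current speed by a constant times the oscillation per unit time over any past window.

\begin{theorem}[Optimal last-iterate rate]\label{th:rate}
Let Assumption~\ref{as:PA} hold and let all norms $\|\cdot\|_i$ be polyhedral. There is a constant $C$, depending only on $B$, $\gamma$ and the norms, such that every trajectory of \eqref{eq:dyn} satisfies
\begin{equation}\label{eq:speed}
\sigma(\beta)\le C\,\frac{\omega[\alpha,\beta]}{\beta-\alpha},\qquad 0\le\alpha<\beta .
\end{equation}
If $\fix(T)\ne\varnothing$, then
\begin{equation}\label{eq:rate}
\|\bx(k)-T(\bx(k))\|\le\frac{CR}{k}\quad\text{for all }k\ge1,\qquad \lim_{k\to\infty}k\,\|\bx(k)-T(\bx(k))\|=0 .
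\end{equation}
For scalar agents, $C$ depends only on $N$, $B$ and $\gamma$.
\end{theorem}
\begin{proof} See Appendix~\ref{app:rate}. \end{proof}

Only the norm is polyhedral here. The map $T$ need not be piecewise affine or satisfy an error bound, and $C$ does not depend on it.

There are two ways in which \eqref{eq:speed} could fail. A trajectory could circle many times in a region at comparable speed. It could also zigzag at many nested scales, losing part of its net speed at each of them. Lemma~\ref{lem:poly} excludes the first behavior, because the unit ball has finitely many facets. Lemma~\ref{lem:scales} then excludes the second, because the dimension is finite.

\section{Proximal dynamics}

\subsection{Asynchronous proximal dynamics}
We first return to the random activation model of \cite{source}.

\begin{corollary}[No delay threshold]\label{cor:random}
Consider \eqref{eq:proxdyn} and suppose that an NWE exists. At each instant, let one active agent be drawn independently from a fixed distribution with full support. Then, for any finite bound on the delays, the trajectory converges almost surely to an NWE.
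\end{corollary}
\begin{proof}
Increase $B$ so that $B\ge N$. Almost surely, the activation sequence contains arbitrarily long repetitions of the word $1,2,\dots,N$. These give regular intervals, so Theorem~\ref{th:conv}(i) applies to \eqref{eq:split}.
\end{proof}

Thus the delay condition in \cite[Th.~2]{source} and the scaling factor in \cite[Th.~3]{source} are unnecessary. The graph may be disconnected, and the off-diagonal weights may be negative.

Theorem~\ref{th:rate} does not extend to general nonexpansive maps with Euclidean blocks; see Example~\ref{ex:rot}. It does extend to proximal dynamics, although a game on a digraph need not have a potential.

\begin{theorem}[Rate of the proximal dynamics]\label{th:prox}
Let Assumption~\ref{as:PA} hold. Let $A$ be row stochastic, with a strongly connected graph, a positive diagonal and nonzero entries at least $\ua>0$. If an NWE exists, then every trajectory of \eqref{eq:proxdyn} converges to an NWE, and
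\[
\|\bx(k)-P(\bx(k))\|\le\frac{CR}{k}\quad\text{for all }k\ge1,\qquad \lim_{k\to\infty}k\,\|\bx(k)-P(\bx(k))\|=0,
\]
where $C$ depends only on $N$, $n$, $B$ and $\ua$.
\end{theorem}
\begin{proof} See Appendix~\ref{app:prox}. \end{proof}

\begin{remark}
The bound concerns the residual itself, not its square, and it is uniform over all convex costs. Even for synchronous updates, the averagedness of $P$ proved in \cite{source} yields by itself only $o(1/\sqrt k)$ \cite{davis}.
\end{remark}

\subsection{Time-varying proximal dynamics}
We now let the weights switch, so that an active agent applies
\begin{equation}\label{eq:tv}
x_i(k+1)=\prox_{f_i}\Big(\sum_ja_{i,j}(k)\,x_j(\tau_{i,j}(k))\Big),\qquad \tau_{i,i}(k)=k .
\end{equation}

\begin{assumption}[Joint connectivity]\label{as:joint}
The matrices $A(k)$ belong to a finite set of row stochastic matrices with positive diagonals, whose nonzero entries are at least $\ua>0$. Over any $B$ consecutive instants, the arcs $j\to i$ with $i\in\ca U(k)$ and $a_{i,j}(k)>0$ form a strongly connected graph on $\ca N$.
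\end{assumption}

\begin{definition}[Persistent NWE]
A profile $\bz$ is a \emph{persistent NWE} if $z_i=\prox_{f_i}(\sum_ja_{i,j}(k)z_j)$ for all sufficiently large $k$ and all $i\in\ca U(k)$.
\end{definition}

When all agents are always active, this is the notion used in \cite{grammatico,source}.

\begin{theorem}[Convergence of the unmodified time-varying dynamics]\label{th:tv}
Let Assumption~\ref{as:joint} hold and suppose that a persistent NWE exists. Then every trajectory of \eqref{eq:tv} converges to a persistent NWE, and $\sum_k\sigma(k)^2<\infty$.
\end{theorem}
\begin{proof} See Appendix~\ref{app:prox}. \end{proof}

\section{Analytical examples}

\subsection{Sharpness of the assumptions and of the rate}
Convergence can fail without damping \cite[Ex.~1]{source} or with unbounded delays \cite[Sec.~7.1]{BT}. The next examples address the other hypotheses.

\begin{example}[The Lipschitz constant cannot exceed one]
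Let $\kappa>1$, $\Omega_1=\Omega_2=[-1,1]$, $\gamma_1=\gamma_2=\frac12$, and
\[
T_1(\bx)=\proj_{[-1,1]}(\kappa x_2),\qquad T_2(\bx)=\proj_{[-1,1]}(-\kappa x_1).
\]
The origin is an equilibrium. Start from $(1,1)$ and let the agents take turns of $\ell$ updates each, without delays, where $2^{1-\ell}\le1-1/\kappa$. By induction, both strategies have modulus at least $1/\kappa$ at the end of each turn. Agent 1 takes the sign of $x_2$, and agent 2 then takes the opposite sign. So the trajectory does not converge.
\end{example}

\begin{example}[The order $1/k$ is optimal]
Fix $k$ and let $\theta=1/(k+1)$. Take $N=n=1$, $A=1$, and $f_1(x)=\theta x$ on $[0,1]$, with $f_1=+\infty$ elsewhere. From $x(0)=1$, the synchronous dynamics \eqref{eq:proxdyn} reach $x(k)=\theta$. Hence $|x(k)-P(x(k))|=R/(k+1)$. This instance is covered by both Theorems~\ref{th:rate} and~\ref{th:prox}.
\end{example}

\begin{example}[General Euclidean responses are slower]\label{ex:rot}
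Let $N=1$, $\gamma_1=\frac12$, and let $T$ be the rotation of the plane by $\theta$. The synchronous residual is $2R\sin(\theta/2)\cos^k(\theta/2)$. For $\theta=1/\sqrt k$, it has order $R/\sqrt k$.
\end{example}

\subsection{DeGroot model on a ring with two idle agents}
Let $N=2M$ scalar agents be indexed modulo $N$, with $P_i(\bx)=\frac12(x_i+x_{i-1})$ and $\bx(0)\in[0,1]^N$. Under synchronous updates, $\|\bx(k)-P(\bx(k))\|\le1/\sqrt{\pi k}$ for every $N$ \cite{CSV}. Switching graphs are known to slow averaging down exponentially \cite{OT}. Here this happens with fixed doubly stochastic weights and no delays.

\begin{proposition}[Exponential cost of asynchrony]\label{prop:ring}
Let $M\ge5$, $x_i(0)=0$ for $0\le i<M$, and $x_i(0)=1$ for $M\le i<2M$. For each $m\in\bN$, let agents $m$ and $m+M$ be idle at instants $3m$ and $3m+1$. In all other cases the agents are active, and there are no delays. Then Assumption~\ref{as:PA} holds with $B=3$, and
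\[
\|\bx(3m)-P(\bx(3m))\|\ge\tfrac1{20}\qquad\text{for all } m\le 2^{M}/120 .
\]
\end{proposition}
\begin{proof} See Appendix~\ref{app:ring}. \end{proof}

Since $R=\frac12$, the constants in Theorems~\ref{th:rate} and~\ref{th:prox} are at least of order $2^{N/2}$.

\section{Conclusion and outlook}

\subsection{Conclusion}
For damped responses that are nonexpansive in a block-maximum norm, the existence of an equilibrium is necessary and sufficient for convergence under partial asynchrony. For polyhedral norms and for proximal dynamics, the worst-case residual has order exactly $1/k$, whatever the bound on the delays. Asynchrony affects the constant, which can be exponential in the size of the network.

\subsection{Outlook}
Our constants come from compactness arguments and are not explicit. It is open whether a singly exponential bound in $N$ and $B$ holds. For general nonexpansive maps with Euclidean blocks, Theorem~\ref{th:conv}(ii) gives a uniform rate, but we do not know whether it is $O(1/\sqrt k)$. Finally, we have not treated coupling constraints, whose primal-dual operators need not be nonexpansive in a block-maximum norm.

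\appendix

\section{Basic estimates}\label{app:basic}
If agent $i$ is active at instants $p$ and $q$, then subtracting the two updates and using Standing Assumption~\ref{sa:T} gives
\begin{equation}\label{eq:two}
\big\|x_i(p+1)-x_i(q+1)-(1-\gamma_i)(x_i(p)-x_i(q))\big\|_i\le\gamma_i\max_{\substack{p'\in[p-B,p]\\ q'\in[q-B,q]}}\|\bx(p')-\bx(q')\| .
\end{equation}

\subsection*{Proof of Lemma~\ref{lem:back}}
Fix $i$. Let $p\in[t-B,t-1]$ and $q\in[s-B,s-1]$ be its last active instants before $t$ and $s$. Then $x_i(t)=x_i(p+1)$ and $x_i(s)=x_i(q+1)$. By \eqref{eq:two}, $\|x_i(t)-x_i(s)\|_i$ is at most the maximum of $\|\bx(t')-\bx(s')\|$ over the ranges in \eqref{eq:back}. \qed

\medskip
For a profile $\bz$, define $V_{\bz}(k):=\max_{m\in[k-B,k]}\|\bx(m)-\bz\|$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item If $\bz\in\fix(T)$, then $V_{\bz}$ is nonincreasing. In particular, all oscillations and residuals along the trajectory are at most $2R$.
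\item If $[k-K,k]\subset\bN$ is regular, then $\|\bx(k)-T(\bx(k))\|\le(3B+\gamma^{-1})\max_{k-K<m\le k}\sigma(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Both $x_i(k)$ and $T_i(\hat\bx^i(k))$ are within $V_{\bz}(k)$ of $z_i$, hence so is $x_i(k+1)$.

(ii) Let $\bar\sigma$ be the maximum, and let $i$ be active at $p\in[k-B,k-1]$. Add the bounds $\|T_i(\bx(k))-T_i(\hat\bx^i(p))\|_i\le2B\bar\sigma$, $\|T_i(\hat\bx^i(p))-x_i(p)\|_i\le\bar\sigma/\gamma$ and $\|x_i(p)-x_i(k)\|_i\le B\bar\sigma$.
\end{proof}

The next lemma will be applied to limits of trajectories, in both discrete and continuous time.

\begin{lemma}\label{lem:rest}
Let $\bld\xi$ be a bounded function on the nonpositive integers or on the nonpositive reals, satisfying \eqref{eq:back} for all $s,t$ in its domain. Suppose that, for some $\bz$ and some $s_\nu\to-\infty$, the numbers $\mu_\nu:=\sup_{[s_\nu-K,s_\nu]}\|\bld\xi-\bz\|$ tend to zero. Then $\bld\xi\equiv\bz$.
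\end{lemma}
\begin{proof}
By \eqref{eq:back} with $s=s_\nu$, we have $\|\bld\xi(t)-\bz\|\le\sup_{[t-K,t-1]}\|\bld\xi-\bz\|+2\mu_\nu$. Letting $\nu\to\infty$ removes the last term. Induction on $\lceil t-s_\nu\rceil$ then gives $\|\bld\xi(t)-\bz\|\le\mu_\nu$ for all $t\ge s_\nu-K$. Let $\nu\to\infty$ again.
\end{proof}

We also recall a standard construction. Let $\bld\xi$ be a sequence on the nonpositive integers with values in a compact metric space, or a bounded Lipschitz curve on the nonpositive reals. The locally uniform limits of the translates $\bld\xi(s_\nu+\cdot)$, with $s_\nu\to-\infty$, form a non-empty, compact, translation-invariant set of functions on $\bZ$ or $\bR$. By Zorn's lemma, it contains a minimal set $\ca M$ with these three properties. We call $\ca M$ a \emph{minimal set of} $\bld\xi$. For each $\bld\eta\in\ca M$, the translates $\bld\eta(t+\cdot)$ with $t\le0$ are dense in $\ca M$, since their limit points as $t\to-\infty$ form a non-empty compact invariant subset.

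\section{Proof of Theorem~\ref{th:conv}}\label{app:conv}

\begin{lemma}\label{lem:discrete}
For each $\eps>0$ there is $H_0(\eps)$, depending otherwise only on $B$, $\gamma$ and the norms, such that $\sigma(\beta)\le\eps\,\omega[\alpha,\beta]$ for every trajectory of \eqref{eq:dyn} and every regular interval with $\beta-\alpha\ge H_0(\eps)$.
\end{lemma}
\begin{proof}
Otherwise, for some $\eps$, there are counterexamples with $\beta-\alpha\to\infty$. The map $T$, the schedule and the $\gamma_i$ may vary among them. Consider the sequences $(\bx(\beta+k)-\bx(\beta))/\omega[\alpha,\beta]$ and $\ca U(\beta+k)$ for $k\le0$. Along a subsequence, they converge pointwise and the $\gamma_i$ converge in $[\gamma,1-\gamma]$.

The limit is a bounded sequence $\bld\xi$ with $\|\bld\xi(0)-\bld\xi(-1)\|\ge\eps$, together with active sets. Each agent is active in any $B$ consecutive negative instants, and it does not move when inactive. Moreover, $\bld\xi$ satisfies \eqref{eq:back} and \eqref{eq:two}, because these conditions are closed and do not involve $T$.

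Let $\ca M$ be a minimal set of the pair formed by $\bld\xi$ and its active sets; we omit the active sets from the notation. Choose $\bld\eta,\bld\zeta\in\ca M$ maximizing $D:=\|\bld\eta(0)-\bld\zeta(0)\|$. By invariance, any two values of elements of $\ca M$ are at distance at most $D$. Choose an agent $i$ and a linear functional $\psi$ on $\bR^{n_i}$ of dual norm one with $\psi(\eta_i(0)-\zeta_i(0))=D$.

Let $p_1>p_2>\cdots$ and $q_1>q_2>\cdots$ be the negative active instants of $i$ for $\bld\eta$ and $\bld\zeta$, and put $p_0=q_0=0$. Then $\eta_i(p_l+1)=\eta_i(p_{l-1})$, and likewise for $\bld\zeta$. Both sequences are limits of translates of $\bld\xi$, so \eqref{eq:two} also holds with $p$ referring to $\bld\eta$ and $q$ to $\bld\zeta$. Hence
\[
\psi\big(\eta_i(p_{l-1})-\zeta_i(q_{l-1})\big)\le(1-\gamma_i)\,\psi\big(\eta_i(p_l)-\zeta_i(q_l)\big)+\gamma_iD .
\]
Since $\gamma_i<1$, induction gives $\psi(\eta_i(p_l)-\zeta_i(q_l))=D$ for all $l$.

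The values of $\psi$ on the $i$-th components of elements of $\ca M$ lie in an interval of length $D$. So each $\psi(\eta_i(p_l))$ equals its right endpoint, and $\psi(\eta_i(k))=\psi(\eta_i(0))$ for all $k\le0$. By density of the past translates of $\bld\eta$, also $\psi(\zeta_i(0))=\psi(\eta_i(0))$. Thus $D=0$, and a constant sequence is a limit of translates of $\bld\xi$. By Lemma~\ref{lem:rest}, $\bld\xi$ is constant, a contradiction.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:conv}}
(i) If an equilibrium exists, all trajectories are bounded by Lemma~\ref{lem:basic}(i). It therefore suffices to show that a bounded trajectory converges to an equilibrium. Let $\beta_\nu$ be the right endpoints of regular intervals whose lengths tend to infinity. By Lemma~\ref{lem:discrete}, $\max_{\beta_\nu-K<m\le\beta_\nu}\sigma(m)\to0$. Along a subsequence, $\bx(\beta_\nu)\to\bz\in\bld\Omega$. Lemma~\ref{lem:basic}(ii) gives $\bz\in\fix(T)$. Moreover, $V_{\bz}(\beta_\nu)\to0$ and $V_{\bz}$ is nonincreasing, so $\bx(k)\to\bz$.

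(ii) Apply Lemma~\ref{lem:discrete} on $[0,m]$ for $k-K<m\le k$, and use both parts of Lemma~\ref{lem:basic}. \qed

\section{Proof of Theorem~\ref{th:rate}}\label{app:rate}
Throughout this appendix, Assumption~\ref{as:PA} holds, and $B$, $\gamma$ and the norms are fixed. We say that a family of trajectories has \emph{property} (S) if, for each $\eps\in(0,1)$, there is $H(\eps)\ge1/\eps$ such that the following holds for every member. Whenever $[\alpha,\beta]\subset\bN$ and $r,v>0$ satisfy
\begin{equation}\label{eq:Shyp}
\max_{\alpha<k\le\beta}\sigma(k)\le v,\qquad \omega[\alpha,\beta]\le r,\qquad \frac rv\ge H(\eps),\qquad \beta-\alpha\ge H(\eps)\,\frac rv,
\end{equation}
we have
\begin{equation}\label{eq:Sconc}
\|\bx(k)-\bx(\beta)\|\le\eps r\qquad\text{for all } k\in\Big[\beta-\frac{r}{\eps v},\,\beta\Big].
\end{equation}
In words, a trajectory that stays in a region for much longer than its crossing time must have slowed down.

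\begin{lemma}\label{lem:poly}
If the norms are polyhedral, then the family of all trajectories of \eqref{eq:dyn}, for all admissible maps and schedules, has property \textup{(S)}.
\end{lemma}
\begin{proof}
Write $\|\bx\|=\max_{\psi\in\Psi}\psi(\bx)$ with $\Psi$ a finite set of linear functionals. Suppose that, for some $\eps$, there are counterexamples with $H\to\infty$. Interpolate each of them linearly, put $\theta=r/v\ge H$, and consider the curve
\[
u\mapsto\big(\bx(\beta+\theta u)-\bx(\beta)\big)/r,\qquad -H\le u\le0 .
\]
These curves are $1$-Lipschitz, are bounded by one and vanish at zero. Each has norm greater than $\eps$ somewhere in $[-1/\eps,0]$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a bounded, Lipschitz, nonconstant curve $\bld\xi$ on $(-\infty,0]$. In the rest of this proof, time is real.

Fix $s,t\le0$ and $h>0$. Apply Lemma~\ref{lem:back} successively $\lceil h\theta\rceil$ times, starting at the instants $\beta+\lfloor\theta s\rfloor$ and $\beta+\lfloor\theta t\rfloor$. For large $H$, all instants involved lie in $[\alpha+K,\beta]$. Since $\theta\to\infty$, passing to the limit gives
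\begin{equation}\label{eq:cback}
\|\bld\xi(t)-\bld\xi(s)\|\le\|\bld\xi(t')-\bld\xi(s')\|\quad\text{for some } s',t' \text{ with } s-s',\ t-t'\in[h,Kh].
\end{equation}

Let $\ca M$ be a minimal set of $\bld\xi$, and choose $\bld\eta,\bld\zeta\in\ca M$ maximizing $D:=\|\bld\eta(0)-\bld\zeta(0)\|$. By a further limit, \eqref{eq:cback} holds with $t,t'$ referring to $\bld\eta$ and $s,s'$ to $\bld\zeta$. Consider the closed set
\[
E:=\{t\le0:\ \|\bld\eta(t)-\bld\zeta(0)\|=D\},
\]
which contains $0$. Let $t\in E$. Letting $h\to0$ in \eqref{eq:cback}, we find $t_\nu<t$ and $s_\nu$ with $t_\nu\to t$, $s_\nu\to0$ and $\|\bld\eta(t_\nu)-\bld\zeta(s_\nu)\|=D$. Since $\Psi$ is finite, we may assume that one $\psi\in\Psi$ satisfies $\psi(\bld\eta(t_\nu))-\psi(\bld\zeta(s_\nu))=D$ for all $\nu$.

The values of $\psi$ along elements of $\ca M$ lie in an interval of length $D$, so every $\psi(\bld\zeta(s_\nu))$ equals its left endpoint. By continuity, so does $\psi(\bld\zeta(0))$. Hence $\psi(\bld\eta(t_\nu)-\bld\zeta(0))=D$, and $t_\nu\in E$.

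Thus every point of $E$ is a limit of smaller points of $E$. If some $u<0$ were outside $E$, then the point $\min(E\cap[u,0])$ would violate this. Therefore $E=(-\infty,0]$. But $\bld\zeta(0)$ lies in the closure of $\{\bld\eta(t):t\le0\}$, so $D=0$. Lemma~\ref{lem:rest} applies by \eqref{eq:cback} with $h=1$, and shows that $\bld\xi$ is constant, a contradiction.
\end{proof}

The next lemma holds for arbitrary norms.

\begin{lemma}\label{lem:scales}
If a family of trajectories of \eqref{eq:dyn} has property \textup{(S)}, then its members satisfy \eqref{eq:speed} with a common constant $C$.
\end{lemma}
\begin{proof}
\emph{Step 1: Constants.} Choose $J$ such that, among any $J$ unit vectors, two are at distance at most $1/8$. Put $\varphi_0=1$ and $\eps_1=1/48$. For $m=1,\dots,J$, define successively $H_m:=\max\{H(\eps_m),16K\}$, a number $\varphi_m\in(0,\varphi_{m-1}]$ with
\begin{equation}\label{eq:phi}
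\varphi_m\le\frac1{6H_m},\qquad \frac1{3\varphi_m}\ge H_0\Big(\frac1{2H_m}\Big),
\end{equation}
and $\eps_{m+1}:=\varphi_m/K\le1/48$. We show that $C=1+2/\varphi_J$ works.

\emph{Step 2: Choice of an instant.} Let $t^*\in(\alpha,\beta]$ maximize $(k-\alpha)\sigma(k)$. We may assume that $\sigma(t^*)>0$. Put
\[
\by(k):=\bx(t^*+k)/\sigma(t^*),\qquad L^*:=\lfloor(t^*-\alpha)/2\rfloor,\qquad r(L):=\max_{k\in[-L,0]}\|\by(k)-\by(0)\| .
\]
Then $r(1)=1$, and the increments of $\by$ within $[-L^*,0]$ have norm at most $2$. It suffices to prove that
\begin{equation}\label{eq:goal}
r(L^*)\ge\varphi_JL^* .
\end{equation}
Indeed, this gives $(\beta-\alpha)\sigma(\beta)\le(t^*-\alpha)\sigma(t^*)\le(2L^*+1)\sigma(t^*)\le C\,\omega[\alpha,\beta]$. Suppose that \eqref{eq:goal} fails. Lemmas~\ref{lem:back} and~\ref{lem:discrete} and property (S) are invariant under scaling, so we can use them for $\by$.

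\emph{Step 3: A slow stretch at each of $J$ scales.} Let $L_m$ be the least $L\ge1$ with $r(L)<\varphi_mL$. Then $L_1\le\dots\le L_J\le L^*$ and $L_m>1/\varphi_m\ge96K$. In particular, $t^*-L^*\ge L^*\ge K$, so Lemma~\ref{lem:back} applies to $\by$ at all pairs of instants in $[-L^*,0]$.

Put $\ell_m:=\lfloor L_m/2\rfloor\ge L_m/3$ and $\rho_m:=r(\ell_m)$. Choose $t_m\in[-\ell_m,-1]$ such that $\bw_m:=\by(0)-\by(t_m)$ has norm $\rho_m$. The numbers $\rho_m$ are nondecreasing. The minimality of $L_m$ gives
\begin{equation}\label{eq:levels}
\ell_m\le\rho_m/\varphi_m,\qquad \rho_m\le r(L_m)<\varphi_mL_m\le3\rho_m .
\end{equation}
By \eqref{eq:phi}, Lemma~\ref{lem:discrete} applies on $[-\ell_m,0]$ and gives $1\le2\rho_m/(2H_m)$. Hence $\rho_m\ge H_m\ge16K$.

By \eqref{eq:levels} and \eqref{eq:phi}, the oscillation of $\by$ on $[-L_m,t_m]$ is at most $6\rho_m$, and this interval has length at least $L_m/2\ge\rho_m/(2\varphi_m)\ge3H_m\rho_m$. So \eqref{eq:Shyp} holds on it with $\eps=\eps_m$, $r=6\rho_m$ and $v=2$. We obtain
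\begin{equation}\label{eq:slow}
\|\by(s)-\by(t_m)\|\le\rho_m/8\qquad\text{for all } s\in S_m:=[t_m-3\rho_m/\eps_m,\ t_m]\subseteq[-L_m,0].
\end{equation}

\emph{Step 4: Two scales have almost the same direction.} By the choice of $J$, there are $m<l$ with $\|\bw_m/\rho_m-\bw_l/\rho_l\|\le1/8$. For $s\in S_l$, put $\bld e:=\by(0)-\by(s)$ and $G(s):=\|\bld e\|$. By \eqref{eq:slow},
\begin{equation}\label{eq:G}
|G(s)-\rho_l|\le\rho_l/8,\qquad \|\bld e/\rho_l-\bw_m/\rho_m\|\le1/4 .
\end{equation}
With $\vartheta:=\rho_m/\rho_l\le1$, we have $\by(t_m)-\by(s)=(1-\vartheta)\bld e+(\vartheta\bld e-\bw_m)$. Therefore
\begin{equation}\label{eq:closer}
\|\by(t_m)-\by(s)\|\le(1-\vartheta)G(s)+\tfrac14\rho_m\le G(s)-\tfrac58\rho_m,\qquad s\in S_l .
\end{equation}

\emph{Step 5: Contradiction.} Let $s$ and $s-K\ell_m$ belong to $S_l$. Starting from the pair $(s,0)$, apply Lemma~\ref{lem:back} until the second instant first becomes at most $t_m$. This takes between $1$ and $\ell_m$ steps. It ends at a pair with $s'\in[s-K\ell_m,s-1]$ and $t'\in(t_m-K,t_m]\subset[-L^*,0]$. The bound on the increments, \eqref{eq:closer} and $\rho_m\ge16K$ give
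\[
G(s)\le\|\by(t')-\by(s')\|\le\|\by(t_m)-\by(s')\|+2K\le G(s')-\tfrac12\rho_m .
\]
Start at $s=t_l$ and perform the passage from $s$ to $s'$ a total of $\lceil\rho_l/\rho_m\rceil$ times. This is possible within $S_l$, because \eqref{eq:levels} and $\eps_l\le\varphi_m/K$ give
\[
\lceil\rho_l/\rho_m\rceil\,K\ell_m\le2K\rho_l/\varphi_m\le2\rho_l/\eps_l .
\]
The value of $G$ rises from $\rho_l$ to at least $\frac32\rho_l$, which contradicts \eqref{eq:G}.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:rate}}
Lemmas~\ref{lem:poly} and~\ref{lem:scales} give \eqref{eq:speed}. For $k\ge2K$, apply it on $[\lfloor m/2\rfloor,m]$ for each $m\in(k-K,k]$. By Lemma~\ref{lem:basic}(ii),
\[
k\,\|\bx(k)-T(\bx(k))\|\le4C(3B+\gamma^{-1})\,\omega[\lfloor k/4\rfloor,k].
\]
The oscillation on the right is at most $2R$, and it tends to zero by Theorem~\ref{th:conv}. For $k<2K$, the residual is at most $2R$. This proves \eqref{eq:rate} after enlarging $C$. For scalar agents, rescaling the coordinates turns every norm $\|\cdot\|_i$ into the absolute value. \qed

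\section{Proofs of Theorems~\ref{th:prox} and~\ref{th:tv}}\label{app:prox}
We begin with two auxiliary lemmas.

\begin{lemma}\label{lem:step}
Fix $i$ and a stochastic row $(a_{i,j})_j$. Let $\bz,\bz'$ satisfy $\|\bz'-\bz\|\le\delta$ and $z_i'=P_i(\bz)$. Define
\[
h_i(y):=f_i(z_i'+y)-f_i(z_i')-\Big\langle\sum_ja_{i,j}z_j-z_i',\,y\Big\rangle .
\]
For any profile $\hat\bx$, put $\hat e_j:=\hat x_j-z_j'$, $e^+:=P_i(\hat\bx)-z_i'$ and $\Phi(y):=\sum_ja_{i,j}|\hat e_j-y|^2$. Then $h_i\ge0=h_i(0)$, and for all $y\in\bR^n$,
\begin{equation}\label{eq:three}
2h_i(e^+)+\Phi(e^+)+|y-e^+|^2\le2h_i(y)+\Phi(y)+2\delta|e^+-y| .
\end{equation}
\end{lemma}
\begin{proof}
The vector $\sum_ja_{i,j}z_j-z_i'$ is a subgradient of $f_i$ at $z_i'$, so $h_i\ge0$. Let $b:=\sum_ja_{i,j}(z_j'-z_j)$, so that $|b|\le\delta$. Up to a constant independent of $y$,
\[
2f_i(z_i'+y)+\Big|z_i'+y-\sum_ja_{i,j}\hat x_j\Big|^2=2h_i(y)+\Phi(y)-2\langle b,y\rangle .
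\]
This function is $2$-strongly convex and is minimized at $e^+$, which gives \eqref{eq:three}.
\end{proof}

\begin{lemma}\label{lem:spread}
Let Assumption~\ref{as:joint} hold, let $\tau_{i,i}(k)=k$, and put $Q:=2BN$. Suppose that nonnegative numbers $u_i(k)$, $d_i(k)$ and $\chi$ satisfy, for $k\in[\alpha,\beta-1]$,
\[
u_i(k+1)\le\sum_ja_{i,j}(k)\,u_j(\tau_{i,j}(k))-d_i(k)+\chi\qquad\text{if } i\in\ca U(k),
\]
while $u_i(k+1)=u_i(k)$ and $d_i(k)=0$ otherwise. Put $\bar u(k):=\max_{j,\,m\in[k-B,k]}u_j(m)$ and $d(k):=\max_id_i(k)$. Then $\bar u(k+1)\le\bar u(k)+\chi$, and
\begin{equation}\label{eq:sum}
\sum_{k=\alpha}^{\beta-Q}d(k)\le Q\,\ua^{-Q}\big(\bar u(\alpha)+2\chi(\beta-\alpha)\big).
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from row stochasticity. Fix $k\in[\alpha,\beta-Q]$ and put $g_j(m):=\bar u(k)+\chi(m-k)_+-u_j(m)\ge0$ for $m\in[k-B,k+Q]$. For $m\ge k$, an active agent satisfies
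\[
g_i(m+1)\ge\sum_ja_{i,j}(m)\,g_j(\tau_{i,j}(m))+d_i(m),
\]
and an inactive one satisfies $g_i(m+1)\ge g_i(m)$. In both cases, $g_i(m+1)\ge\ua\,g_i(m)$.

Let $I_l$ be the set of agents $j$ with $g_j(m)\ge\ua^{m-k}d(k)$ for all $m\in[k+1+2Bl,\,k+Q]$. These sets increase with $l$, and $I_0$ contains an agent attaining $d(k)$. Suppose that $l\le N-2$ and $I_l\neq\ca N$. By joint connectivity, at some $m\in[k+1+2Bl+B,\,k+2B(l+1)]$ an active agent $i\notin I_l$ gives positive weight to some $j\in I_l$. Since $\tau_{i,j}(m)\ge k+1+2Bl$, we get $g_i(m+1)\ge\ua^{m+1-k}d(k)$, so $i\in I_{l+1}$.

Hence $I_{N-1}=\ca N$, and $\bar u(k+Q)\le\bar u(k)+Q\chi-\ua^Qd(k)$. Sum over $k$. After telescoping, at most $Q$ positive terms $\bar u(k)$ remain, each at most $\bar u(\alpha)+\chi(\beta-\alpha)$. This gives \eqref{eq:sum}.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:prox}}
We use \eqref{eq:split} with $\gamma=\ua/2$. Assumption~\ref{as:joint} holds with $A(k)=A$. Below, $c$ denotes positive constants, varying from line to line, that depend only on $N$, $B$ and $\ua$. We claim that, for integers $J\ge1$ and $\ell\ge Q$,
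\begin{equation}\label{eq:claim}
\omega[\alpha,\beta]\le r,\quad L:=\beta-\alpha\ge J2^{J+1}\ell\qquad\Longrightarrow\qquad \omega[\beta-\ell,\beta]\le cr/\sqrt J .
\end{equation}
This implies property (S). Indeed, choose $J$ with $c/\sqrt J\le\eps$, and take $H(\eps)=\max\{Q,J2^{J+2}/\eps\}$ and $\ell=\lceil r/(\eps v)\rceil$. The theorem then follows from Theorem~\ref{th:conv} and Lemma~\ref{lem:scales} exactly as in the proof of Theorem~\ref{th:rate}, since $\|\bx-P(\bx)\|\le\|\bx-T(\bx)\|$. It remains to prove \eqref{eq:claim}.

\emph{Step 1: A nearby approximate equilibrium.} Let $\lambda:=\gamma L/(4B)$. The contraction $\bz\mapsto(\bx(\beta)+\lambda T(\bz))/(1+\lambda)$ has a fixed point $\bz$, and $T(\bz)-\bz=(\bz-\bx(\beta))/\lambda$. If $i$ is active at $k\in[\alpha,\beta-1]$, then
\[
x_i(k+1)-(1-\gamma_i)z_i-\gamma_iT_i(\bz)=\Big(1+\frac{\gamma_i}\lambda\Big)(x_i(k+1)-z_i)-\frac{\gamma_i}\lambda\big(x_i(k+1)-x_i(\beta)\big).
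\]
The left side has norm at most $V_{\bz}(k)$. Hence
\[
(1+\gamma_i/\lambda)\big(|x_i(k+1)-z_i|-r\big)\le V_{\bz}(k)-r .
\]
It follows that $W(k):=(V_{\bz}(k)-r)_+$ is nonincreasing on $[\alpha,\beta]$. Since every agent is active within $B$ steps, also $W(k+2B)\le W(k)/(1+\gamma/\lambda)$ there.

Put $\rho:=\|\bz-\bx(\beta)\|$. Then $W(\alpha+B)\le\rho$ and $W(\beta)\ge\rho-r$. As $L\ge6B$, at least $L/(4B)=\lambda/\gamma$ rounds of length $2B$ fit between these two instants. Bernoulli's inequality gives $\rho-r\le\rho/2$, that is, $\rho\le2r$. With $\bz':=P(\bz)$, we conclude that
\[
\delta:=\|\bz'-\bz\|\le\rho/\lambda\le cr/L,\qquad |e_i(k)|\le cr\quad\text{for } k\in[\alpha,\beta],
\]
where $e_i(k):=x_i(k)-z_i'$.

\emph{Step 2: Total dissipation.} For $i\in\ca U(k)$, apply Lemma~\ref{lem:step} with $\hat\bx=\hat\bx^i(k)$, so that $e^+=e_i(k+1)$, and set $d_i(k):=2h_i(e^+)+\Phi(e^+)$. Choose $\chi=cr^2/L$ large enough to bound both $2\delta r$ and all the numbers $2\delta|e_i(k)|$, $k\in[\alpha,\beta]$. By \eqref{eq:three} with $y=0$, Lemma~\ref{lem:spread} applies to $u_i=|e_i|^2$ on $[\alpha+B,\beta]$. Therefore
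\[
\sum_{k=\alpha+B}^{\beta-Q}d(k)\le cr^2 .
\]

\emph{Step 3: An instant with little dissipation.} The $J$ disjoint intervals $[\beta-2^{m+1}\ell,\,\beta-2^m\ell-1]$, $0\le m<J$, lie in the range of this sum. One of them contributes at most $cr^2/J$. It contains at least $2^m\ell/(2K)$ disjoint blocks of $K$ instants. Hence there is $s$ with $\ell\le\beta-s\le2^{m+1}\ell$ and
\[
\sum_{k=s-K}^{s-1}d(k)\le\Delta:=\frac{cr^2}{J2^m\ell}.
\]
The self-loop term of $\Phi(e^+)$ shows that $\sigma(k)^2\le\Delta/\ua$ for $s-K<k\le s$. Let $p\in[s-B,s-1]$ be the last active instant of $i$ before $s$. Since $e_i(s)=e_i(p+1)$, we have $2h_i(e_i(s))\le\Delta$, and $|e_j(\tau_{i,j}(p))-e_i(s)|^2\le\Delta/\ua$ whenever $a_{i,j}>0$. Combining these bounds along paths of the graph gives, with $\bar e:=e_1(s)$,
\begin{equation}\label{eq:cons}
|e_j(k)-\bar e|^2\le c\Delta,\qquad j\in\ca N,\ k\in[s-K,s].
\end{equation}

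\emph{Step 4: Little motion afterwards.} Let $i$ be active at $k\in[s,\beta-1]$, and put $w:=\sum_ja_{i,j}\hat e_j$. The function $\Lambda(y):=\Phi(y)-|y-e^+|^2$ is affine, with gradient $2(e^+-w)$. By Jensen's inequality, $\Phi(e^+)\ge|e^+-w|^2$. So \eqref{eq:three} with $y=e_i(s)$ gives $\Lambda(e_i(s))\ge|e^+-w|^2-\Delta-\chi$. Consequently,
\[
\Lambda(\bar e)=\Lambda(e_i(s))+2\langle e^+-w,\bar e-e_i(s)\rangle\ge-|\bar e-e_i(s)|^2-\Delta-\chi .
\]
By \eqref{eq:cons}, this means that
\[
|e_i(k+1)-\bar e|^2\le\sum_ja_{i,j}\,|e_j(\tau_{i,j}(k))-\bar e|^2+c\Delta+\chi .
\]
Starting from \eqref{eq:cons} and using the first claim of Lemma~\ref{lem:spread}, we get, for all $i$ and $k\in[s,\beta]$,
\[
|e_i(k)-\bar e|^2\le c\Delta+2^{m+1}\ell\,(c\Delta+\chi)\le\frac{cr^2}J+\frac{cr^2\,2^J\ell}L\le\frac{cr^2}J .
\]
Since $s\le\beta-\ell$, this proves \eqref{eq:claim}. \qed

\subsection*{Proof of Theorem~\ref{th:tv}}
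Let $\bz$ be a persistent NWE. For large $k$ and $i\in\ca U(k)$, apply Lemma~\ref{lem:step} to the $i$-th row of $A(k)$, with $\bz'=\bz$, $\delta=0$ and $y=0$. It shows that the hypothesis of Lemma~\ref{lem:spread} holds from some instant on, with $u_i=|x_i-z_i|^2$, $\chi=0$ and $d_i(k)=\ua\,|x_i(k+1)-x_i(k)|^2$. So the trajectory is bounded and $\sum_k\sigma(k)^2<\infty$.

Let $\bx^*$ be a cluster point. Since $\sigma(k)\to0$, we have $\liminf_kV_{\bx^*}(k)=0$. Call a pair $(i,A)$ \emph{bad} if $\prox_{f_i}(\sum_ja_{i,j}x_j^*)\ne x_i^*$. There are finitely many pairs, so for some $\kappa>0$ the two sides are at distance at least $3\kappa$ for every bad pair.

If $V_{\bx^*}(k)\le\kappa$ and a bad pair is used at time $k$, then $\sigma(k+1)\ge\kappa$, by nonexpansiveness. If no bad pair is used, then $V_{\bx^*}(k+1)\le V_{\bx^*}(k)$. Choose $k_0$ with $V_{\bx^*}(k_0)\le\kappa$ and $\sigma(k)<\kappa$ for all $k>k_0$. By induction, from $k_0$ on no bad pair is used and $V_{\bx^*}$ is nonincreasing. Thus $\bx^*$ is a persistent NWE and $\bx(k)\to\bx^*$. \qed

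\section{Proof of Proposition~\ref{prop:ring}}\label{app:ring}
All agents are active at the instants $3m+2$, so Assumption~\ref{as:PA} holds with $B=3$. Put $u_i:=x_{i-1}-x_i$. Initially, $u_0=1$, $u_M=-1$, and the other entries vanish. An update of agent $i$ transfers half of $u_i$ to $u_{i+1}$.

Let $Y_k$ be a random walk on $\bZ$ with $Y_0=0$. It moves one step to the right with probability $\frac12$ if the agent at its position modulo $N$ is active, and it stays put otherwise. The schedule is invariant under a shift of the agents by $M$. Hence, with congruences modulo $N$,
\begin{equation}\label{eq:walk}
u_i(k)=\mathbb P[Y_k\equiv i]-\mathbb P[Y_k\equiv i+M].
\end{equation}
Let $Z_m:=m-Y_{3m}$ be the lag of the walk behind the idle agent $m$. As long as $0\le Z_m<M$,
\[
Z_{m+1}=(Z_m-b_m-b_m')_++1-b_m'',
\]
where $b_m,b_m',b_m''$ are independent fair bits. Let $\tilde Z_m$ follow this recursion for all $m$, with the same bits and $\tilde Z_0=0$. Since $2^{(u)_+}\le2^u+1$,
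\[
\mathbb E\,2^{\tilde Z_{m+1}}\le\tfrac32\big(\tfrac9{16}\,\mathbb E\,2^{\tilde Z_m}+1\big),
\]
so $\mathbb E\,2^{\tilde Z_m}\le10$ by induction. Markov's inequality gives $\mathbb P[\tilde Z_m\ge5]<\frac13$. For $m\le2^M/120$, it also gives
\[
\mathbb P\big[\tilde Z_l\ge M\text{ for some } l\le m\big]\le10\,m\,2^{-M}\le\tfrac1{12}.
\]
Outside this last event, $Z_m=\tilde Z_m\in[0,M-1]$. By \eqref{eq:walk},
\[
\sum_{l=0}^4u_{m-l}(3m)\ge\big(\tfrac23-\tfrac1{12}\big)-\tfrac1{12}=\tfrac12 .
\]
So some $u_i(3m)$ is at least $\frac1{10}$. The claim follows from $P_i(\bx)-x_i=u_i/2$. \qed

\end{document}
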